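# A short proof of the Xia–Zhang theorems on polynomial birth–death point process approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia and Zhang bounded the Stein factors for polynomial birth–death point processes and deduced two approximation theorems for locally dependent point processes. We give short, self-contained proofs of all three results. The Stein factors follow, with better constants, from linear recursive inequalities obtained by taking suprema in the Stein equation. The two approximation theorems are special cases of a single estimate, proved by subtracting an affine function from the gradient of the Stein solution.

## 1. Introduction

### Setting

Let $(\Gamma,d_0)$ be a compact metric space with $d_0\le1$. A *configuration* $\xi$ is a finite integer-valued measure on $\Gamma$, and $|\xi|$ is its total mass. We write $\xi\pm x$ for $\xi\pm\delta_x$. Repeated points are allowed.

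Put $d_1(\xi,\eta)=1$ if $|\xi|\ne|\eta|$, put $d_1(0,0)=0$, and otherwise put
$$d_1\Big(\sum_{i=1}^n\delta_{x_i},\sum_{i=1}^n\delta_{y_i}\Big)=\min_{\tau}\frac1n\sum_{i=1}^n d_0(x_i,y_{\tau(i)}),$$
where the minimum is over permutations. Let $\mathcal F$ be the class of functions that are 1-Lipschitz for $d_1$. The Barbour–Brown distance is $d_2(P,Q)=\sup_{f\in\mathcal F}|Pf-Qf|$.

Fix $a>0$, $0\le b<1$, $\beta\ge0$ and a probability measure $\mu$ on $\Gamma$. Set
$$\alpha_n=a+bn,\qquad \gamma_n=1+\beta(n-1),\qquad \beta_n=n\gamma_n .$$
Let $\pi$ be the stationary law of the chain with birth rates $\alpha_n$ and death rates $\beta_n$. The *polynomial birth–death point process* consists of a $\pi$-distributed number of independent $\mu$-distributed points. Its law is denoted by $\boldsymbol\pi=\boldsymbol\pi_{a,b;\beta;\mu}$. For $|\xi|=n$, let
$$\mathcal Ah(\xi)=\alpha_n\int[h(\xi+z)-h(\xi)]\,\mu(dz)+\gamma_n\int[h(\xi-z)-h(\xi)]\,\xi(dz),$$
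and let $P_t$ be the semigroup with this generator. For $f\in\mathcal F$, define
$$h_f(\xi)=-\int_0^\infty\big(P_tf(\xi)-\boldsymbol\pi f\big)\,dt .$$
The quantities to be bounded are
$$C_n=\sup\{|h_f(\xi+x)-h_f(\xi+y)|:\ f\in\mathcal F,\ |\xi|=n,\ x,y\in\Gamma\}$$
and
$$\Delta_2h_f(\xi;x,y)=h_f(\xi+x+y)-h_f(\xi+x)-h_f(\xi+y)+h_f(\xi).$$

**Theorem 1.** *Let $n\ge0$.*

*(i) With the convention $1/0=\infty$,*
$$C_n\le\min\Big\{1,\ \frac1{2(n+1)}+\frac1a,\ \frac1{(a\wedge b)(n+1)}\Big\}.$$

*(ii) For $f\in\mathcal F$, $|\xi|=n$ and $x,y\in\Gamma$,*
$$|\Delta_2h_f(\xi;x,y)|\le\min\Big\{\frac{3}{2(n+1)}+\frac5a,\ \ \frac{9}{4(n+1)}+\frac7{2a}\Big\}.$$

### Previous results

Xia and Zhang [XZ, Theorem 2.4] proved (i), and proved (ii) with the larger bound $2/(n+1)+5/a$. From these estimates they deduced two approximation theorems [XZ, Theorems 3.2 and 3.3], restated in Corollary 3 below. Their framework was later used in [CXZ]. I know of no other proof for general $(a,b,\beta)$.

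In the Poisson case $b=\beta=0$, the method is due to Barbour and Brown [BB]. Configuration-dependent bounds without logarithms were found by Brown, Weinberg and Xia [BWX] and simplified by Brown and Xia [BX]. Xia [X, Proposition 5.21] obtained $2.5/(n+1)+3.5/a$; see also [CX, (6)]. Schuhmacher and Xia [SX] give a direct argument in the Poisson case, but for a smaller class of test functions.

### What is new

**A simpler proof of the Stein factors.** The proof in [XZ, §5] uses:

- a lifting of the carrier space;
- a nonlinear differential inequality for the surviving fraction of the initial particles;
- passage-time formulas and inequalities for $\pi$, imported from [BX];
- two nonlinear recursions for the mean number of initial particles that die before a passage time.

None of these is needed here. Once the solution is known to exist and to satisfy two crude bounds, we use only the Stein equation. Part (i) is a maximum principle, and part (ii) follows from two first-order linear inequalities.

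**Better constants.** The first bound in (ii) improves that of [XZ]. The second improves the Poisson bound of [X] and extends it to all $b$ and $\beta$.

**One proof for both approximation theorems.** Theorem 2 contains both theorems and allows $b$ and $\beta$ to be positive together. One lemma replaces the Palm couplings and the separate many-term expansions of [XZ, §§6–7].

Some ideas are retained from the earlier work. Reducing a second difference to a first difference, according to the sign of $\alpha_n-\beta_n$, follows [BX, XZ]. The coarse-graining, truncation and telescoping in Section 4 come from [XZ]. No result of these papers is assumed.

## 2. Proof of Theorem 1

Every $f\in\mathcal F$ has oscillation at most 1, so $|f-\boldsymbol\pi f|\le1$. We begin with the routine facts about $h=h_f$.

**Lemma 1.** *The function $h$ is well defined, $|h(\xi)|=O(1+|\xi|)$, and*
$$\mathcal Ah=f-\boldsymbol\pi f. \tag{1}$$
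*Moreover, $C_n\le1$.*

*Proof.* To construct the process, run the size chain $X_t$, which does not explode because $\alpha_n$ is linear. Add an independent $\mu$-point at each birth, and delete a uniformly chosen particle at each death. Positions do not affect the dynamics, and each particle dies at rate at least 1. Hence moving one initial particle changes $P_tf$ by at most $e^{-t}$.

In particular, replacing all $n=|\xi|$ initial positions by independent $\mu$-points changes $P_tf(\xi)$ by at most $ne^{-t}$. After this replacement, the state at time $t$ consists of $X_t$ independent $\mu$-points.

Run a stationary copy $X'$ independently of $X$ until they meet, and together with $X$ afterwards. The chains do not cross, and the drift $\alpha_k-\beta_k$ falls by at least $1-b$ when $k$ increases by 1. So $e^{(1-b)t}|X_t-X'_t|$ is a nonnegative local supermartingale, and
$$|P_tf(\xi)-\boldsymbol\pi f|\le ne^{-t}+\mathbb E|X_t-X_t'|\le(2n+\mathbb EX_0')\,e^{-(1-b)t}.$$
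Here $\mathbb EX'_0<\infty$, because $\pi_{k+1}/\pi_k=\alpha_k/\beta_{k+1}$ has limit at most $b<1$.

Integrating over $t$ gives existence and linear growth. Integrating the bound $e^{-t}$ gives $C_n\le1$. Integrating the backward equation $\partial_tP_tf=\mathcal A(P_tf-\boldsymbol\pi f)$ gives (1); Fubini's theorem applies by the displayed bound. ∎

### Moving a point

**Lemma 2.** *Suppose that $p,q\ge0$ satisfy*
$$\frac{p\,\alpha_n}{n+1}+q\beta_n+p\,\mathbf 1_{\{n=1\}}\ge1\qquad\text{for all }n\ge1. \tag{2}$$
*Then $C_{n-1}\le c_n:=p/n+q$ for all $n\ge1$.*

*Proof.* Let $D(\xi)=h(\xi+x)-h(\xi+y)$, and take $|\xi|=n-1$. Subtract (1) at $\xi+y$ from (1) at $\xi+x$. The two terms containing $h(\xi)$ cancel, leaving
$$(\alpha_n+n\gamma_n)D(\xi)=\alpha_n\int D(\xi+z)\,\mu(dz)+\gamma_n\int D(\xi-z)\,\xi(dz)-[f(\xi+x)-f(\xi+y)].$$
The last bracket is at most $1/n$ in absolute value. Taking suprema, we see that $\ell_n=C_{n-1}$ satisfies
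$$(L\ell)_n:=\alpha_n(\ell_n-\ell_{n+1})+\gamma_n\big(n\ell_n-(n-1)\ell_{n-1}\big)\le\frac1n ,$$
where terms with the factor $n-1$ are absent when $n=1$.

The left side of (2) equals $n(Lc)_n$. Thus $v=\ell-c$ satisfies $Lv\le0$, that is,
$$\alpha_n(v_{n+1}-v_n)\ge\gamma_n\big[v_n+(n-1)(v_n-v_{n-1})\big].$$
Suppose there is a first index $j$ with $v_j>0$. Since $\gamma_n\ge1$, induction gives $v_{n+1}-v_n\ge v_j/\alpha_n$ for all $n\ge j$. But $\sum1/\alpha_n=\infty$, whereas $v_n\le\ell_n\le1$. This contradiction shows that $v\le0$. ∎

### Second differences

**Lemma 3.** *Suppose that $C_{n-1}\le c_n=p/n+q$ for all $n\ge1$, where $0\le p\le1$ and $q\ge0$. Then*
$$|\Delta_2h(\xi;x,y)|\le3c_n+2/a\qquad\text{whenever }|\xi|=n-1 .$$

*Proof.* For $|\eta|=k$, consider the mean upward and downward increments
$$g^+(\eta)=\int[h(\eta+z)-h(\eta)]\,\mu(dz),\qquad g^-(\eta)=\frac1k\int[h(\eta)-h(\eta-z)]\,\eta(dz),$$
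with $g^-(0)=0$. Equation (1) gives
$$|\alpha_kg^+(\eta)-\beta_kg^-(\eta)|\le1. \tag{3}$$
By hypothesis, each increment is close to its mean. For $y\in\Gamma$ and any point $x$ of $\eta$,
$$|h(\eta+y)-h(\eta)-g^+(\eta)|\le c_{k+1},\qquad|h(\eta)-h(\eta-x)-g^-(\eta)|\le c_k. \tag{4}$$
Indeed, the left side of the second inequality vanishes for $k=1$, and is at most $\frac{k-1}kc_{k-1}\le c_k$ for $k\ge2$.

Let $M_k$ be the supremum of $|h(\eta)-h(\eta-x)|$ over $|\eta|=k$ and points $x$ of $\eta$, with $M_0=0$. Then $|g^-|\le M_k$ and $|g^+|\le M_{k+1}$ at size $k$, and $M_k=O(k)$ by Lemma 1.

Put $\rho_k=\beta_k/\alpha_k$ and $w_k=c_k+1/a$. For $k\ge1$, the sequence $w_k$ is nonincreasing, while
$$\rho_k=\gamma_k\,\frac{k}{a+bk}\qquad\text{and}\qquad\rho_kw_k=\gamma_k\,\frac{p+(q+1/a)k}{a+bk}$$
are nondecreasing. For the last sequence, this holds because $a(q+1/a)\ge1\ge pb$. We claim that
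$$|g^+(\eta)-g^-(\eta)|\le w_n+1/a\qquad\text{for }|\eta|=n\ge1. \tag{5}$$

*Case $\rho_n\le1$.* For $k\ge1$, inequalities (3) and (4) at size $k-1$ give
$$M_k\le w_k+\rho_{k-1}M_{k-1}.$$
Let $S=\max_{0\le k\le n}\rho_kM_k$. Multiplying by $\rho_k$ and using monotonicity gives $S\le\rho_n(w_n+S)$. Therefore
$$(1-\rho_n)M_n\le(1-\rho_n)(w_n+S)\le w_n.$$
Now (5) follows from (3) and the identity $g^+-g^-=(g^+-\rho_ng^-)-(1-\rho_n)g^-$.

*Case $\rho_n>1$.* For $k\ge n$ we have $\beta_k>\alpha_k\ge a$, so (3) and (4) at size $k$ give
$$M_k\le w_k+M_{k+1}/\rho_k\le w_n+M_{k+1}/\rho_n .$$
Iterating, and using $M_k=O(k)$, yields $(1-1/\rho_n)M_{n+1}\le w_n$. Now (5) follows from (3) and the identity $g^+-g^-=(g^+/\rho_n-g^-)+(1-1/\rho_n)g^+$.

Finally, (4) and (5) with $\eta=\xi+x$ give
$$|h(\xi+x+y)-2h(\xi+x)+h(\xi)|\le c_{n+1}+c_n+w_n+1/a\le3c_n+2/a .$$
Interchange $x$ and $y$ and average the two expressions. ∎

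### Choice of constants

Since $\alpha_n\ge a$ and $\beta_n\ge n$, each of the following pairs satisfies (2).

- Take $(p,q)=(\frac12,\frac1a)$. Then $\frac a{2(n+1)}+\frac na\ge\frac a{4n}+\frac na\ge1$.
- If $b>0$, take $(p,q)=(\frac1{a\wedge b},0)$. Then use $\alpha_n\ge(a\wedge b)(n+1)$.
- Take $(p,q)=(\frac34,\frac1{2a})$. For $n\ge2$, we have $\frac{3a}{4(n+1)}+\frac n{2a}\ge\frac a{2n}+\frac n{2a}\ge1$. For $n=1$, we have $\frac{3a}8+\frac1{2a}+\frac34\ge\frac{\sqrt3}2+\frac34>1$.

Lemma 1, and Lemma 2 with the first two pairs, prove (i). Lemmas 2 and 3 with the first and third pairs prove (ii). This completes the proof of Theorem 1. ∎

## 3. The approximation theorems

Let $\Xi$ be a point process on $\Gamma$, and let $N=|\Xi|$ have mean $m>0$ and finite variance $\sigma^2$. Write $\lambda$ for the mean measure of $\Xi$ and $\lambda^{[2]}$ for its second factorial moment measure. The reduced Palm processes $\Xi_x$ and $\Xi_{xy}$ are defined by the following identities, for measurable $F\ge0$:
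$$\mathbb E\int F(x,\Xi-x)\,\Xi(dx)=\int\mathbb EF(x,\Xi_x)\,\lambda(dx),$$
$$\mathbb E\iint F(x,y,\Xi-x-y)\,(\Xi-x)(dy)\,\Xi(dx)=\iint\mathbb EF(x,y,\Xi_{xy})\,\lambda^{[2]}(dx,dy).$$

**Local dependence.** For Borel sets $A\subset B$, call a point process $Y$ an *$(A,B)$-version* if $Y|_{A^c}$ has the law of $\Xi|_{A^c}$ and $Y|_A$ is independent of $Y|_{B^c}$. The conditions of [XZ, Definition 3.1] then read as follows.

- *Type I.* For each $x$, there are sets $A_x\subset B_x$ containing $x$ such that $\Xi$ and $\Xi_x$ are $(A_x,B_x)$-versions.
- *Type II.* For each $x,y$, there are sets $A_{xy}\subset B_{xy}$ containing $x$ and $y$ such that $\Xi$ and $\Xi_{xy}$ are $(A_{xy},B_{xy})$-versions.

As in [XZ], the sets depend measurably on $x$ and $y$. This is needed only to write the integrals below.

**Error terms.** Fix $u>0$ and a finite Borel partition $\mathcal G$ of $\Gamma$, with a centre $t_j\in\Gamma$ for each cell. Let $T$ send each point to the centre of its cell, and let it act on measures by push-forward. Put $d_0(\mathcal G)=\sup_xd_0(x,Tx)$. For a point process $W$ with law $\mathcal LW$, set
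$$s(\mathcal LW)=4\,\mathbb P\Big(|W|+1\le\frac au\Big)+\frac{4u+10}a\max_jd_{TV}\big(\mathcal L(TW),\mathcal L(TW+t_j)\big),$$
where $d_{TV}(P,Q)=\sup_E|P(E)-Q(E)|$. For an $(A,B)$-version $Y$, define
$$r(Y)=s\big(\mathcal L(Y|_{B^c}\mid Y|_B)\big),\qquad\bar r=s\big(\mathcal L(\Xi|_{B^c})\big),\qquad r^*=\mathbb E[r(\Xi)\,\Xi(B)],$$
$$\epsilon(Y)=\mathbb E\Big[Y(A)\Big(r(Y)\,Y(B\setminus A)+\bar r\,\frac{Y(A)+1}2+r^*\Big)\Big].$$
A subscript $x$ or $xy$ means that $(A,B)$ is $(A_x,B_x)$ or $(A_{xy},B_{xy})$. Thus $\epsilon_x$ and $\epsilon_{xy}$ are the quantities $\mathbb E\epsilon_{1,x}$ and $\mathbb E\epsilon_{1,x,y}$ of [XZ].

**Theorem 2.** *Suppose that $a>0$, $0\le b<1$, $\beta\ge0$ and a probability measure $\nu$ satisfy*
$$(a+bm)\,\nu(dx)=\lambda(dx)+\beta\lambda^{[2]}(dx\times\Gamma),\qquad\mathbb E[\alpha_NN]=\mathbb E[\beta_N(N-1)]. \tag{6}$$
*Assume type I dependence. If $\beta>0$, assume also type II dependence and $\mathbb EN^3<\infty$. Then*
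$$\begin{aligned}d_2(\mathcal L\Xi,\boldsymbol\pi_{a,b;\beta;\nu})\le2d_0(\mathcal G)&+\int\big[\epsilon_x(\Xi_x)+b\,\epsilon_x(\Xi_x+x)+(1+b)\,\epsilon_x(\Xi)\big]\,\lambda(dx)\\&+\beta\iint\big[\epsilon_{xy}(\Xi_{xy}+y)+\epsilon_{xy}(\Xi)\big]\,\lambda^{[2]}(dx,dy).\end{aligned}$$

To state the theorems of [XZ] in their original form, put
$$\epsilon'_x=\mathbb E[r_x(\Xi_x)\,\Xi_x(B_x\setminus A_x)]+\bar r_x+r_x^*,\qquad\epsilon'_{xy}=\mathbb E[r_{xy}(\Xi_{xy})\,\Xi_{xy}(B_{xy})]+\bar r_{xy}+r^*_{xy}.$$
These are their $\mathbb E\epsilon_{2,x}(\Xi_x)$ and $\mathbb E\epsilon_{2,x,y}(\Xi_{xy})$. As is implicit in [XZ], the moments that define the parameters are taken to be finite.

**Corollary 3** ([XZ, Theorems 3.2 and 3.3]).

*(a) Assume type I dependence and $\sigma^2\ge m$. Let $b=(\sigma^2-m)/\sigma^2$, $a=(1-b)m$ and $\nu=\lambda/m$. Then*
$$d_2(\mathcal L\Xi,\boldsymbol\pi_{a,b;0;\nu})\le2d_0(\mathcal G)+\int\Big[(1+b)\big(\epsilon_x(\Xi_x)+\epsilon_x(\Xi)\big)+b\,\bar r_x\,\mathbb E\Xi_x(A_x)+b\,\epsilon'_x\Big]\lambda(dx).$$

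*(b) Assume type I and type II dependence and $\sigma^2<m$. Let*
$$\beta=\frac{m-\sigma^2}{m-\sigma^2+\mathbb EN^3-(m+1)\mathbb EN^2},\qquad a=m+\beta(\mathbb EN^2-m),\qquad\nu=\frac{\lambda+\beta\lambda^{[2]}(\cdot\times\Gamma)}a .$$
*If $\beta\ge0$, then*
$$\begin{aligned}d_2(\mathcal L\Xi,\boldsymbol\pi_{a,0;\beta;\nu})\le2d_0(\mathcal G)&+\int\big[\epsilon_x(\Xi_x)+\epsilon_x(\Xi)\big]\,\lambda(dx)\\&+\beta\iint\big[\epsilon_{xy}(\Xi_{xy})+\epsilon_{xy}(\Xi)+\epsilon'_{xy}\big]\,\lambda^{[2]}(dx,dy).\end{aligned}$$

## 4. Proofs of the approximation theorems

Fix $f\in\mathcal F$, and let $h$ be its Stein solution for $\mu=T\nu$. Put $H(\xi)=h(T\xi)$ and $G(\xi,x)=H(\xi+x)-H(\xi)$. For measurable $F$ with $|F(\xi,x)|=O(1+|\xi|)$, define
$$\Lambda(F)=\mathbb E\Big[\alpha_N\int F(\Xi,x)\,\nu(dx)-\gamma_N\int F(\Xi-x,x)\,\Xi(dx)\Big].$$
The moment assumptions give absolute convergence.

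If $Z\sim\boldsymbol\pi_{a,b;\beta;\nu}$, then $TZ\sim\boldsymbol\pi_{a,b;\beta;T\nu}$. So (1) gives $\Lambda(G)=\mathbb Ef(T\Xi)-\mathbb Ef(TZ)$. Since $d_1(\xi,T\xi)\le d_0(\mathcal G)$,
$$|\mathbb Ef(\Xi)-\mathbb Ef(Z)|\le2d_0(\mathcal G)+|\Lambda(G)|. \tag{7}$$

The conditions (6) say exactly that $\Lambda$ vanishes on bounded functions of $x$ alone and on the function $|\xi|$. We may therefore subtract such functions from $G$. Write $\phi_{xy}(\xi)=\Delta_2H(\xi;x,y)$, fix a point $o\in\Gamma$, and set
$$\kappa=\mathbb E\phi_{oo}(\Xi),\qquad R(\xi,x)=G(\xi,x)-\mathbb EG(\Xi,x)-\kappa(|\xi|-m).$$
Then $\Lambda(G)=\Lambda(R)$ and $\mathbb ER(\Xi,x)=0$. The Palm identities now give
$$\begin{aligned}\Lambda(G)={}&b\iint\mathbb ER(\Xi_y+y,x)\,\lambda(dy)\,\nu(dx)-\int\mathbb ER(\Xi_x,x)\,\lambda(dx)\\&-\beta\iint\mathbb ER(\Xi_{xy}+y,x)\,\lambda^{[2]}(dx,dy).\end{aligned} \tag{8}$$
One lemma bounds all three integrands.

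**Lemma 4.** *If $\Xi$ and $Y$ are $(A,B)$-versions and $\mathbb E|Y|<\infty$, then*
$$|\mathbb ER(Y,x)|\le\epsilon(Y)+\epsilon(\Xi)\qquad\text{for every }x\in\Gamma.$$

*Proof.* **Step 1: adding points.** Call $\phi$ *tame* if $\phi(\xi)$ depends only on $T\xi$ and $|\phi(\xi)|\le2/(|\xi|+1)+5/a$. We claim that for tame $\phi$, any point process $W$ and any fixed configuration $\zeta$,
$$|\mathbb E\phi(W+\zeta)-\mathbb E\phi(W)|\le|\zeta|\,s(\mathcal LW). \tag{9}$$
Translates $\phi(\cdot+z)$ are tame, so it suffices to treat $|\zeta|=1$. Truncate $\phi$ at $\pm(2u+5)/a$. The truncated function contributes at most the total variation term of $s$. The remainder is bounded in absolute value by $2\cdot\mathbf 1\{|\xi|+1\le a/u\}$, so it contributes at most the probability term of $s$. This proves (9).

**Step 2: second differences have mean close to $\kappa$.** Let $W=Y|_{B^c}$, which has the law of $\Xi|_{B^c}$. By Theorem 1(ii), each $\phi_{xy}$ is tame. By Theorem 1(i), so is $2\psi$, where $\psi=H(\cdot+y)-H(\cdot+o)$. Since
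$$\phi_{xy}-\phi_{xo}=\psi(\cdot+x)-\psi,$$
inequality (9) shows that replacing $y$ by $o$ changes $\mathbb E\phi_{xy}(W)$ by at most $\bar r/2$. By symmetry, the same holds for $x$. Also, (9) applied conditionally on $\Xi|_B$ gives $|\mathbb E\phi_{oo}(\Xi|_{B^c})-\kappa|\le r^*$. One more use of (9) yields, for all fixed $x$, $y$ and $\zeta$,
$$|\mathbb E\phi_{xy}(W+\zeta)-\kappa|\le(|\zeta|+1)\,\bar r+r^*. \tag{10}$$

**Step 3: telescoping.** List the points of $Y|_A$ as $y_1,\dots,y_J$, with multiplicity and measurably in $Y|_A$. Put $\zeta_j=\sum_{i<j}\delta_{y_i}$. Then
$$R(Y,x)-R(Y|_{A^c},x)=\sum_{j=1}^J\big[\phi_{xy_j}(W+Y|_{B\setminus A}+\zeta_j)-\kappa\big].$$
Delete $Y|_{B\setminus A}$ from every summand. By (9), applied conditionally on $Y|_B$, this changes the expectation by at most $\mathbb E[J\,r(Y)\,Y(B\setminus A)]$.

In the remaining sum, condition on $Y|_A$, which is independent of $W$. By (10), its expectation is at most $\mathbb E\sum_{j\le J}(j\bar r+r^*)$ in absolute value. These two bounds add up to $\epsilon(Y)$, so
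$$|\mathbb ER(Y,x)-\mathbb ER(Y|_{A^c},x)|\le\epsilon(Y).$$
The same inequality holds with $\Xi$ in place of $Y$. The lemma follows, because $Y|_{A^c}$ and $\Xi|_{A^c}$ have the same law and $\mathbb ER(\Xi,x)=0$. ∎

**Proof of Theorem 2.** Adding a fixed point of $A$ to an $(A,B)$-version gives another $(A,B)$-version. By the moment assumptions, the Palm processes that contribute to (8) have finite mean size almost everywhere. Apply Lemma 4 to the integrands in (8), substitute in (7), and take the supremum over $f\in\mathcal F$. ∎

**Proof of Corollary 3.** For an $(A,B)$-version $Y$ and $y\in A$, we have $r(Y+y)=r(Y)$. Hence
$$\epsilon(Y+y)=\epsilon(Y)+\mathbb E[r(Y)\,Y(B\setminus A)]+\bar r\,\mathbb EY(A)+\bar r+r^*. \tag{11}$$
In both parts, the first condition in (6) holds by the definitions of $a$ and $\nu$.

(a) Here $\mathbb E[\alpha_NN]=m^2+b\sigma^2=\mathbb E[N(N-1)]$, so (6) holds with $\beta=0$. By (11), the bound of Theorem 2 is exactly the stated bound.

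(b) With $b=0$ and the given $a$, the second condition in (6) reads
$$m-\sigma^2=\beta\,\mathbb E[N(N-1)(N-1-m)].$$
The expectation equals the denominator in the definition of $\beta$, so (6) holds.

The functional $s$ is convex, and $Y|_{B^c}$ is independent of $Y|_A$. Jensen's inequality therefore gives $\bar r\le\mathbb E[r(Y)\mid Y|_A]$, and so $\bar r\,\mathbb EY(A)\le\mathbb E[r(Y)Y(A)]$. By (11),
$$\epsilon_{xy}(\Xi_{xy}+y)\le\epsilon_{xy}(\Xi_{xy})+\epsilon'_{xy}.$$
Theorem 2 now gives the stated bound. ∎
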